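# Every finite abelian group is a chirality group: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breda d'Azevedo, Jones, Nedela and Škoviera proved that every finite abelian group is the chirality group of a finite orientably regular hypermap. Their proof uses the automorphisms and random generation of the groups $PSL_d(q)$. We give a short, explicit proof using one ideal of $\mathbb Z[t]$ and the transformations $v\mapsto tv$ and $v\mapsto v+1$. Changing the second transformation to $v\mapsto 1-v$ gives the stronger result for maps. We also give a short proof of their criterion for a group not to be a chirality group.

## 1. Introduction

Let $F$ be the free group on $\rho,\lambda$, and let $\alpha$ be the automorphism inverting both generators. A finite *orientably regular hypermap* is specified by a normal subgroup $H$ of finite index in $F$. Its darts are the elements of its *monodromy group* $F/H$, on which $\rho$ and $\lambda$ act by left multiplication. It is a *map* if $\lambda$ acts as an involution. Its mirror image corresponds to $\alpha(H)$, and its *chirality group* is
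$$X(H)=H\alpha(H)/H .$$
These are the definitions of [2], where $F$ and $\alpha(H)$ are written $\Delta^+$ and $H^r$.

**Theorem 1** ([2, Theorem 20]). *Every finite abelian group is the chirality group of a finite orientably regular hypermap.*

### Previous results

Elementary constructions were known in special cases. Metacyclic groups give cyclic chirality groups ([3]; [2, Example 1]). The affine groups $AGL_1(q)$ give the elementary abelian groups of order $q>4$ [2, Example 2].

The only proof of the full theorem that I know is the original one. It first shows that, for $d\ge3$ and large $q$, the groups $SL_d(q)$ and $PSL_d(q)$ are monodromy groups of *totally chiral* hypermaps, meaning those with $X(H)=F/H$. That step uses the normal structure and automorphism groups of these groups, an asymptotic count, and a random generation theorem of Guralnick, Kantor and Saxl [5]. The proof then develops direct products of hypermaps, and realises the given abelian group as the centre of a product of groups $SL_{d_i}(q_i)$ with pairwise non-isomorphic simple quotients.

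### What is new

Section 2 proves Theorem 1 in full, directly from the definition. It uses no simple groups, no probability and no products of hypermaps, and it has no case distinctions. Beyond the isomorphism theorems, it needs only the fact that a finite abelian group is a direct sum of cyclic groups.

Section 3 obtains the following strengthening by changing one generator. I have not found it in the literature.

**Theorem 2.** *Every finite abelian group is the chirality group of a finite orientably regular map with metabelian monodromy group.*

Section 4 is independent of the others. It gives a short proof of a stronger form of the main non-existence result, [2, Theorem 21]. The results of [2] on totally chiral hypermaps are neither used nor reproved.

### Sources of the ideas

The generators $v\mapsto tv$ and $v\mapsto v+1$ are those of [2, Example 2], with a ring in place of a finite field. The number $r^2-1$ used below comes from the metacyclic example. Describing maps by ideals is familiar from the torus maps, and Chen [4] does so systematically for Cayley maps on abelian groups. Jones [6] constructs chiral covers by splitting a homology module into two halves that a reflection interchanges.

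The new ingredient is Lemma 3. Its idea is that conjugation reverses the list of generators $a^i\bar a^{\,2d-i}$ of the ideal $J=(a,\bar a)^{2d}$. So any ideal $I\subseteq J$ containing those with $i\ge d$ satisfies $I+\bar I=J$. The other $d$ generators leave enough room to prescribe $J/I$.

## 2. Proof of Theorem 1

For $N\ge2$ put
$$R_N=\mathbb Z[t]/(1+t+\dots+t^{N-1}).$$
In this ring $t^N=1$, and $t^{-1}$ satisfies the same defining relation as $t$. Hence $t\mapsto t^{-1}$ defines a ring automorphism $v\mapsto\bar v$, which is its own inverse.

**Lemma 3.** *For every finite abelian group $A$ there are an integer $N\ge2$ and an ideal $I$ of finite index in $R_N$ such that $(I+\bar I)/I\cong A$ as additive groups.*

*Proof.* Write $A=\bigoplus_{i=0}^{d-1}\mathbb Z/n_i$ with $d\ge1$. Choose an integer $r>1$ such that every $n_i$ divides $c=r^2-1$; for instance, $r=|A|+1$. In $\mathbb Z[t]$ put
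$$a=t-r,\qquad b=1-rt=-c-ra,\qquad J_0=(a,b)^{2d}=(a,c)^{2d}.$$

*The ideal.* Expand polynomials in powers of $a$. Then $J_0$ consists of the polynomials $\sum f_ia^i$ with $f_i\in\mathbb Z$ and $c^{2d-i}\mid f_i$ for all $i<2d$. In particular, $J_0$ has finite index. Let $I_0$ be the kernel of the additive surjection
$$J_0\longrightarrow A,\qquad \sum f_ia^i\longmapsto\Bigl(\frac{f_i}{c^{2d-i}}\bmod n_i\Bigr)_{0\le i<d}.$$
In any element of $aJ_0+cJ_0$, the coefficient of $a^i$ is divisible by $c^{2d-i+1}$ for each $i<d$. Since $n_i\mid c$, this gives $(a,c)J_0\subseteq I_0$. Hence $I_0$ is an ideal of $\mathbb Z[a]=\mathbb Z[t]$. It has finite index, and $J_0/I_0\cong A$.

*The integer $N$.* We have $b^{2d+1}\in(a,c)J_0\subseteq I_0$, so $rt=1-b$ is a unit modulo $I_0$. Thus $v\mapsto tv+1$ permutes the finite ring $\mathbb Z[t]/I_0$. For some $N\ge2$ its $N$th iterate fixes $0$, which says that
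$$1+t+\dots+t^{N-1}\in I_0 .$$
The images $I\subseteq J$ of $I_0\subseteq J_0$ in $R_N$ are therefore ideals of finite index with $J/I\cong A$.

*The conjugate ideal.* In $R_N$ we have $b=t\bar a$, and $t$ is a unit. So $J$ is generated by
$$m_i=a^i\,\bar a^{\,2d-i}\qquad(0\le i\le 2d).$$
Since $\overline{m_i}=m_{2d-i}$, we have $\bar J=J$, and hence $I+\bar I\subseteq J$. For $i\ge d$, the polynomial $a^ib^{2d-i}\in J_0$ is divisible by $a^d$, so it lies in $I_0$. Thus $m_i\in I$ for $i\ge d$, and conjugating gives $m_i\in\bar I$ for $i\le d$. Therefore $I+\bar I=J$. ∎

*Proof of Theorem 1.* Take $R=R_N$ and $I$ from Lemma 3. For an ideal $L$ of $R$, let $T(L)$ be the group of translations $v\mapsto v+w$ of $R$ with $w\in L$. Let $\Gamma$ be the group generated by the permutations
$$x(v)=tv,\qquad y(v)=v+1$$
of $R$. Since $x^jyx^{-j}$ is translation by $t^j$, we have $\Gamma=T(R)\rtimes\langle x\rangle$, where $x^N=1$. Hence $K=T(I)$ is a normal subgroup of finite index in $\Gamma$. Define $\pi:F\to\Gamma$ by $\rho\mapsto x$, $\lambda\mapsto y$, and put $H=\pi^{-1}(K)$.

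The involution $\sigma(v)=-\bar v$ satisfies $\sigma x\sigma=x^{-1}$ and $\sigma y\sigma=y^{-1}$. So $\pi(\alpha(g))=\sigma\pi(g)\sigma$ for all $g\in F$, and $\alpha(H)=\pi^{-1}(\sigma K\sigma)$. Consequently
$$X(H)\cong K(\sigma K\sigma)/K. \tag{1}$$
Conjugation by $\sigma$ takes translation by $w$ to translation by $-\bar w$. Thus $\sigma K\sigma=T(\bar I)$, and
$$X(H)\cong (I+\bar I)/I\cong A. \qquad ∎$$

**Example.** For $A=\mathbb Z/2\oplus\mathbb Z/4$ we may take $r=3$, so that $c=8$ and $a=t-3$. Then
$$J_0=(8^4,\ 8^3a,\ 8^2a^2,\ 8a^3,\ a^4),\qquad I_0=(2\cdot8^4,\ 4\cdot8^3a,\ 8^2a^2,\ 8a^3,\ a^4).$$
Up to powers of $t$, the conjugates of $a^4,\,a^3b\in I$ are $b^4$ and $ab^3$. Since $b=-8-3a$, their images in $A$ are $(1,0)$ and $(0,-1)$, which generate $A$.

## 3. Maps

*Proof of Theorem 2.* Keep $R$ and $I$, but now take
$$x(v)=tv,\qquad y(v)=1-v,\qquad \sigma(v)=\bar v,\qquad \Gamma=\langle x,y\rangle .$$
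Then $x^N=y^2=1$, and conjugation by $\sigma$ again inverts $x$ and $y$.

Put $u=t-1$. Multiplication by $u$ is injective on $R$. Indeed, if $tw=w$ then $Nw=(1+t+\dots+t^{N-1})w=0$, and the additive group $R\cong\mathbb Z^{N-1}$ is torsion-free.

The commutator $xyx^{-1}y^{-1}$ is translation by $u$. Conjugating it by powers of $x$ shows that $T(uR)\le\Gamma$. This subgroup is abelian and normal. The quotient $\Gamma/T(uR)$ is generated by commuting elements of orders dividing $N$ and $2$, so it is finite and abelian. In particular, $\Gamma$ is metabelian.

The subgroup $K=T(uI)$ is normal in $\Gamma$, and it has finite index because $uR/uI\cong R/I$. Since $\bar u=-t^{-1}u$, we have $\sigma K\sigma=T(u\bar I)$. Define $\pi$ and $H=\pi^{-1}(K)$ as before. Formula (1) holds for the same reason, and gives
$$X(H)\cong u(I+\bar I)/uI\cong(I+\bar I)/I\cong A .$$
Finally, $y$ is not a translation, so its image in $\Gamma/K\cong F/H$ has order exactly $2$. Thus $H$ defines a map. ∎

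## 4. Groups that are not chirality groups

We write $G'$ for the commutator subgroup of a group $G$.

**Proposition 4.** *If $S$ is a chirality group, then $\operatorname{Inn}S\le(\operatorname{Aut}S)'$.*

*Proof.* Let $S=X(H)$, a normal subgroup of $G=F/H$. Since $\alpha$ inverts every element of $F/F'$, we have $\alpha(H)\le HF'$, and so $S\le G'$. The conjugation homomorphism $G\to\operatorname{Aut}S$ maps $S$ onto $\operatorname{Inn}S$ and maps $G'$ into $(\operatorname{Aut}S)'$. ∎

The last step is the standard argument for showing that a group is not a commutator subgroup; see [1, Section 3].

**Corollary 5** ([2, Theorem 21]). *Suppose that $S$ has a characteristic subgroup whose image $U$ in $\operatorname{Inn}S$ is a proper subgroup, and that $(\operatorname{Aut}S)/U$ is abelian. Then $S$ is not a chirality group.*

*Proof.* We have $(\operatorname{Aut}S)'\le U<\operatorname{Inn}S$, so Proposition 4 applies. ∎

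In particular, for $n\ge3$ neither the symmetric group $S_n$ nor the dihedral group $D_n$ is a chirality group [2, Corollaries 23 and 24].

- For $S_n$, the image of $A_n$ has index $2$ in $\operatorname{Aut}S_n$ if $n\ne6$, and index $4$ if $n=6$. So Corollary 5 applies.
- For $D_n$, the rotation subgroup is characteristic and cyclic, so $(\operatorname{Aut}D_n)'$ acts trivially on it. Conjugation by a reflection does not, so Proposition 4 applies.

Proposition 4 excludes strictly more groups than Corollary 5. For example, $S=S_3\times C_5\times C_5$ has automorphism group $S_3\times GL_2(5)$, whose commutator subgroup does not contain $\operatorname{Inn}S=S_3\times1$. Corollary 5 cannot apply, because $\operatorname{Aut}S/\operatorname{Inn}S$ is not abelian.
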